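\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\allowdisplaybreaks

\title{The exact range of the noncommutative Minkowski integral inequality\\
and a stronger unitary categorification criterion}
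\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all pairs of subalgebras of a tracial von Neumann algebra, and all exponents $1<p<\infty$, for which Minkowski's integral inequality holds with conditional expectations in place of partial integrals. The pair must form a commuting square and satisfy a commutator condition, which changes at $p=2$. If a commuting square violates the condition, the inequality fails with every multiplicative constant. We also strengthen the associated criteria for inclusion graphs and based rings to linear feasibility conditions.
\end{abstract}

\section{Introduction}
It is usually hard to decide whether given combinatorial data come from operator algebras. A fusion ring has a unitary categorification only if its pentagon equations have a unitary solution, and four graphs come from a commuting square only if they carry a solution of the biunitary condition. Since these polynomial systems are rarely tractable, one looks for inequalities that can be tested on the data alone.

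The Schur product criterion of Liu, Palcoux and Wu \cite{LPW} is such an inequality. Huang, Liu, Palcoux and Wu developed it into the \textit{primary criteria} \cite{HLPW}; see also \cite{ENO}. Lim \cite{Lim} recently obtained a criterion of a different kind from a noncommutative Minkowski integral inequality. For von Neumann subalgebras $\K,\Ll$ of a tracial von Neumann algebra $(\M,\tr)$ and a positive element $x\in\M$, it reads
\begin{equation}\label{mink}
\Phi_p(x):=E_\Ll(E_\K(x)^p)^{1/p}\ \le\ E_\K(E_\Ll(x^p)^{1/p})=:\Psi_p(x).
\end{equation}
Lim proved \eqref{mink} for $1\le p<\infty$ under two assumptions \cite[Theorem A]{Lim}. The first is that
\begin{equation}\label{square}
\begin{matrix}\Ll&\subset&\M\\ \cup&&\cup\\ \N&\subset&\K\end{matrix}\qquad\qquad \N=\K\cap\Ll,
\end{equation}
is a \textit{commuting square}, that is, $E_\K E_\Ll=E_\N$. The second is that either $\K$ commutes with $\Ll$, or $x$ is central in $\M$.

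For partial traces on tensor products of matrix algebras, the question goes back to Carlen and Lieb \cite{CL1,CL2}. They proved \eqref{mink} for two tensor factors. For three factors, where $\N$ is a full matrix algebra, they showed that \eqref{mink} is false as an operator inequality. They also showed that it becomes true after taking traces if $p\le2$, but not in general if $p>2$.

In this paper, we find exactly when \eqref{mink} holds. Put
\[
\K^\circ=\K\cap\ker E_\N,\qquad \Ll^\circ=\Ll\cap\ker E_\N,\qquad \M^\circ=\ker E_\K .
\]
Products and commutators of sets are taken elementwise.

\begin{thmalpha}\label{A}
Let $\K,\Ll$ be von Neumann subalgebras of a tracial von Neumann algebra $\M$, and let $1<p<\infty$. Inequality \eqref{mink} holds for all $x\in\M_+$ if and only if \eqref{square} is a commuting square and
\begin{align}
[\N,\K^\circ]\cdot[\N,\Ll^\circ]&=0&&\text{in the case }1<p\le2,\label{low}\\
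[\N,\K^\circ]\cdot\M^\circ&=0&&\text{in the case }2<p<\infty.\label{high}
\end{align}
If a commuting square violates the relevant condition, then there is no constant $C$ such that $\Phi_p(x)\le C\Psi_p(x)$ for all $x\in\M_+$.
\end{thmalpha}

Condition \eqref{high} implies \eqref{low}. Thus the set of exponents $p\ge1$ that are valid for a commuting square is $\{1\}$, $[1,2]$ or $[1,\infty)$, and all three sets occur (Example \ref{examples}). In particular, \eqref{mink} holds for all $x$ and $p$ whenever $\N=\C$, whether or not $\K$ and $\Ll$ commute.

The next theorem describes what remains true in an arbitrary commuting square. We call the square \textit{nondegenerate} if the span of $\Ll\K$ is weakly dense in $\M$.

\begin{thmalpha}\label{B}
Let \eqref{square} be a commuting square and $1\le p<\infty$.
\begin{enumerate}
\item Inequality \eqref{mink} holds for every $x\in\M_+$ such that $E_\K(x)$ commutes with $\N$. If $p\le2$, it also holds for every $x\in\M_+$ such that $E_\Ll(x^p)$ commutes with $\N$.
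\item If $p\le2$, then $\tr\Phi_p(x)\le\tr\Psi_p(x)$ for all $x\in\M_+$.
\item If $p>2$ and the square is nondegenerate, then $\tr\Phi_p(x)\le\tr\Psi_p(x)$ holds for all $x\in\M_+$ if and only if \eqref{high} holds.
\end{enumerate}
\end{thmalpha}

Both cases of Lim's theorem are contained in the first sentence of part 1. Part 2 follows by adapting the variational argument of \cite{CL2}, and we claim no new method for it. Vuong and Osaka \cite{VO} have carried the underlying convexity theorem over to tracial von Neumann algebras, and the entropic counterpart of part 2 is treated in \cite{Petz91,GJL}. Part 3 turns the counterexample of Carlen and Lieb into a classification.

The positive statements rest on the monotonicity form of the theorems of Lieb and Ando. The main new ingredient is the converse. We perturb an element supported under a projection of $\N$ and show that, unless the commutator condition holds, the two sides of \eqref{mink} vanish to different orders on the complementary projection (Lemma \ref{key}).

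Lim's criteria for graphs and based rings use \eqref{mink} only for central $x$. We show that they follow from the existence of a nonnegative solution of a linear system. For tensor categories the system can be enlarged as follows.

\begin{thmalpha}\label{C}
Let $\mathcal C$ be a unitary tensor category with simple unit. Let $I$ be the possibly infinite set of its simple objects up to isomorphism, $N_{ij}^l$ the fusion coefficients and $d_i$ the quantum dimensions. Then there are numbers $W=W(i,j,k;l,m,n)\ge0$, indexed by $I^6$, such that
\begin{align}
\sum_m d_mW&=\frac{N_{ij}^lN_{lk}^n}{d_l},&
\sum_l d_lW&=\frac{N_{jk}^mN_{im}^n}{d_m},&
\sum_n d_nW&=\frac{N_{ij}^lN_{jk}^m}{d_j},\label{first}\\
\sum_k d_kW&=\frac{N_{ij}^lN_{im}^n}{d_i},&
\sum_i d_iW&=\frac{N_{jk}^mN_{lk}^n}{d_k},&
\sum_j d_jW&=\frac{N_{lk}^nN_{im}^n}{d_n}.\label{second}
\end{align}
The existence of a nonnegative solution of \eqref{first} implies all the inequalities of \cite[Corollary C]{Lim}. There are infinitely many fusion rings that satisfy all those inequalities and the primary $3$-criterion, but for which \eqref{first}--\eqref{second} has no nonnegative solution.
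\end{thmalpha}

The identities \eqref{first}--\eqref{second} are instances of the classical orthogonality relations for $6j$-symbols \cite{Tur,BW}. What we add is their use as a feasibility test and the comparison with the earlier criteria. For a fusion ring, one linear program replaces the randomized search over exponents and test vectors in \cite{Lim}.

Section \ref{sec2} contains the proofs of Theorems \ref{A} and \ref{B}. Section \ref{sec3} treats inclusion graphs and proves Theorem \ref{C}.

\section{Noncommutative Minkowski's integral inequality}\label{sec2}

The trace $\tr$ is a faithful normal tracial state, and $\|x\|_2=\tr(x^*x)^{1/2}$. Subalgebras are unital, conditional expectations preserve the trace, and $1/p+1/p'=1$. Until Section \ref{proofs}, we assume that \eqref{square} is a commuting square. Then $E_\Ll=E_\N$ on $\K$ and $E_\K=E_\N$ on $\Ll$, so
\[
\Phi_p(x)=E_\N(E_\K(x)^p)^{1/p},\qquad \Psi_p(x)=E_\N(E_\Ll(x^p)^{1/p}).
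\]
Both are elements of $\N$ that depend norm-continuously on $x$. The spaces $\K^\circ$ and $\Ll^\circ$ are self-adjoint $\N$-bimodules, and $\M^\circ$ is a self-adjoint $\K$-bimodule containing $\Ll^\circ$.

We use the operator monotonicity of $t^{1/p}$ and Jensen's operator inequality \cite{HP}. The latter says that $V^*T^\theta V\le(V^*TV)^\theta$ for an isometry $V$, an operator $T\ge0$ and $0<\theta\le1$, and that the reverse inequality holds for $1\le\theta\le2$. For a conditional expectation $E$ and $x\ge0$ it gives
\begin{equation}\label{jensen}
E(x)\le E(x^p)^{1/p}\quad(1\le p<\infty),\qquad E(x)^p\le E(x^p)\quad(1\le p\le2).
\end{equation}
In particular, both $\Phi_p(x)$ and $\Psi_p(x)$ dominate $E_\N(x)$.

\subsection{Conditional H\"older inequality}

The following lemma is the monotonicity form of Lieb's concavity theorem \cite{Lieb} and Ando's convexity theorem \cite{Ando}. We include Petz's proof \cite{Petz85}.

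\begin{lem}\label{holder}
Let $\Pp\subset\M$ be a von Neumann subalgebra, $k\in\Pp$, and let $a,b\in\M_+$ be invertible. For $0<\theta\le1$,
\[
\tr(k^*a^\theta k\,b^{1-\theta})\le\tr\big(k^*E_\Pp(a)^\theta k\,E_\Pp(b)^{1-\theta}\big).
\]
For $1\le\theta\le2$ the inequality is reversed.
\end{lem}
\begin{proof}
Put $a_0=E_\Pp(a)$ and $b_0=E_\Pp(b)$. Define positive operators $\Delta\zeta=a\zeta b^{-1}$ on $L^2(\M)$ and $\Delta_0\zeta=a_0\zeta b_0^{-1}$ on $L^2(\Pp)$. For $h\in\Pp$ we have $\tr(h^*hb)=\tr(h^*hb_0)$ and $\tr(h^*ah)=\tr(h^*a_0h)$. The first identity shows that $V(hb_0^{1/2})=hb^{1/2}$ defines an isometry $V:L^2(\Pp)\to L^2(\M)$. The second shows that $V^*\Delta V=\Delta_0$. Now evaluate Jensen's inequality between $V^*\Delta^\theta V$ and $\Delta_0^\theta$ at the vector $kb_0^{1/2}$.
\end{proof}

Taking for $k$ a projection $q$ and $\Pp=\C q+\C(1-q)$ recovers the reduced H\"older inequality of \cite{Lim}.

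\subsection{Sufficient conditions}

\begin{prop}\label{local}
Let $x\in\M_+$, $1\le p<\infty$, and let $z\in Z(\N)$ be a projection. Then $z\Phi_p(x)\le z\Psi_p(x)$ in each of the following cases:
\begin{enumerate}[(a)]
\item $E_\K(x)$ commutes with $z\N$;
\item $z\K^\circ=0$;
\item $p\le2$ and $E_\Ll(x^p)$ commutes with $z\N$;
\item $p\le2$ and $z\Ll^\circ=0$.
\end{enumerate}
Moreover, $\tr\Phi_p(x)\le\tr\Psi_p(x)$ whenever $p\le2$.
\end{prop}
\begin{proof}
For $p=1$ both sides equal $E_\N(x)$, so let $p>1$. We may assume that $x$ is invertible: replace $x$ by $x+\delta$ in case (a) and by $(x^p+\delta)^{1/p}$ otherwise, and let $\delta\to0$. Write
\[
y=E_\K(x),\qquad b=E_\N(y^p)=\Phi_p(x)^p,\qquad a=E_\Ll(x^p)^{1/p},\qquad c=E_\N(a)=\Psi_p(x).
\]

(a) Since $y$ commutes with $z\N$, we have $zb\in Z(\N)$. Hence
\[
w=zb^{-1/p'}y^{p-1}+(1-z)
\]
is a positive invertible element of $\K$ that commutes with $z\N$. It satisfies $E_\Ll(w^{p'})=E_\N(zb^{-1}y^p+1-z)=1$. For a projection $r\le z$ in $\N$,
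\[
\tr(rb^{1/p})=\tr(rb^{-1/p'}y^p)=\tr(yrw)=\tr(xrw)=\tr(rxrw)\le\tr(ra)=\tr(rc).
\]
The inequality is Lemma \ref{holder} for $\Pp=\Ll$, $k=r$, $\theta=1/p$ and the pair $(x^p,w^{p'})$. Since $r$ is arbitrary, $zb^{1/p}\le zc$.

(b) Here $z$ commutes with $\K$ and $zy=zE_\N(x)$. Thus $z\Phi_p(x)=zE_\N(x)\le z\Psi_p(x)$.

(c) Let $r\in\N$ be a projection commuting with $a$, and hence with $c$. Apply Lemma \ref{holder} for $\Pp=\K$, $k=r$, $\theta=p$ and the pair $(x,a)$. Since $E_\K(a)=c$, we obtain
\begin{equation}\label{ando}
\tr(b\,rc^{1-p})=\tr(ry^prc^{1-p})\le\tr(rx^pra^{1-p})=\tr(a^pra^{1-p})=\tr(rc).
\end{equation}
Under assumption (c), this applies to every projection $r\le z$ in $\N$, and $zc\in Z(\N)$. Therefore $zb\le zc^p$, and so $zb^{1/p}\le zc$.

(d) Here $z$ commutes with $\Ll$ and $z\Psi_p(x)=zE_\N(x^p)^{1/p}$. By \eqref{jensen}, $b\le E_\N(x^p)$, and we take $p$-th roots.

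For the last assertion, note that left multiplication by $b$ commutes with right multiplication by $c$ on $L^2(\N)$. Integrate Young's inequality $\beta^{1/p}\le\frac1p\beta\gamma^{1-p}+\frac1{p'}\gamma$ against their joint spectral measure at the vector $1$. Together with \eqref{ando} for $r=1$, this gives
\[
\tr(b^{1/p})\le\tfrac1p\tr(bc^{1-p})+\tfrac1{p'}\tr(c)\le\tr(c).\qedhere
\]
\end{proof}

Let $z_\K$ be the largest projection in $Z(\N)$ such that $z_\K\N$ commutes with $\K^\circ$. Define $z_\Ll$ in the same way.

\begin{lem}\label{lie}
We have $z_\K=e_1+e_2$ for projections $e_1,e_2\in Z(\N)$ such that $e_1\N\subset Z(\K)$ and $e_2\K^\circ=0$. The same holds for $\Ll$. Consequently, for all $x\in\M_+$,
\[
z_\K\Phi_p(x)\le z_\K\Psi_p(x)\quad(1\le p<\infty),\qquad z_\Ll\Phi_p(x)\le z_\Ll\Psi_p(x)\quad(1\le p\le2).
\]
\end{lem}
\begin{proof}
Let $e_1\N$ be the largest abelian direct summand of $z_\K\N$, and put $e_2=z_\K-e_1$. Then $e_1\N$ commutes with $\N+\K^\circ=\K$. For $n,n'\in\N$ and $k\in\K^\circ$ we have
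\begin{equation}\label{leibniz}
[n,n']k=[n,n'k]-n'[n,k].
\end{equation}
The set $\{n\in\N:n\K^\circ=0\}$ is a weakly closed two-sided ideal. By \eqref{leibniz} it contains all commutators of $z_\K\N$, so it contains $e_2$. The proof for $\Ll$ is identical, and the inequalities follow from Proposition \ref{local}.
\end{proof}

\begin{lem}\label{equiv}
The following are equivalent:
\begin{enumerate}[(i)]
\item $[\N,\K^\circ]\cdot[\N,\Ll^\circ]=0$;
\item $(1-r)\K^\circ r\Ll^\circ(1-r)=0$ for every projection $r\in\N$;
\item $z_\K\vee z_\Ll=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $r^\perp=1-r$. The implication (i)$\Rightarrow$(ii) follows from $r^\perp kr=[r^\perp kr,r]$ and $r\ell r^\perp=[r,r\ell r^\perp]$. If (iii) holds, then $z_\K$ commutes with both $\K$ and $\Ll$. Moreover $[\N,\K^\circ]\subset\K(1-z_\K)$ and $[\N,\Ll^\circ]\subset z_\K\Ll$, which gives (i).

Assume (ii). We first show that for each projection $r\in\N$ there is a projection $f\in Z(\N)$ with
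\begin{equation}\label{split}
r^\perp\K^\circ rf=0,\qquad r^\perp\Ll^\circ r(1-f)=0.
\end{equation}
The set $J=\{n\in r\N r:r^\perp\K^\circ n=0\}$ is a weakly closed two-sided ideal of $r\N r$. Hence $J=r\N rf$ for a projection $f\in Z(\N)$, and the first identity holds. Let $\ell\in r\Ll^\circ r^\perp$. For $k\in r^\perp\K^\circ$, condition (ii) gives $kE_\N(\ell\ell^*)=E_\K(k\ell\ell^*)=0$. Thus $E_\N(\ell\ell^*)\in J$, so $(1-f)\ell=0$. Taking adjoints gives the second identity.

Suppose now that $z=(1-z_\K)(1-z_\Ll)\ne0$.

If $z\N$ is not abelian, it contains a nonzero projection $r$ that is equivalent in $\N$ to a subprojection of $r^\perp$. Then $r^\perp$ has central support $1$ in $\N$. Let $\bar r\le z$ be the central support of $r$. Since $\K^\circ$ is an $\N$-bimodule, \eqref{split} gives $\K^\circ\bar rf=0$. Hence $\bar rf\le z_\K$, which forces $\bar rf=0$. In the same way $\bar r(1-f)=0$, a contradiction.

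If $z\N$ is abelian, all its projections are central in $\N$. Since $z\not\le z_\K$, there is a projection $r_1\in z\N$ with $r_1^\perp\K^\circ r_1\ne0$. Let $e$ be the largest projection in $r_1\N$ with $r_1^\perp\K^\circ e=0$. Then $r_1-e$ is nonzero and orthogonal to $z_\Ll$, so some projection $r\le r_1-e$ in $\N$ satisfies $r^\perp\Ll^\circ r\ne0$. Apply \eqref{split} to this $r$. As $r_1^\perp\le r^\perp$, the first identity gives $rf\le e$, so $rf=0$. The second identity then says that $r^\perp\Ll^\circ r=0$, a contradiction.
\end{proof}

\begin{prop}\label{suffhigh}
If $[\N,\K^\circ]\cdot\M^\circ=0$, then \eqref{mink} holds for all $x\in\M_+$ and $1\le p<\infty$.
\end{prop}
\begin{proof}
The weakly closed two-sided ideal $\{k\in\K:k\M^\circ=0\}$ equals $g\K$ for a projection $g\in Z(\K)$. Since $\M=\K+\M^\circ$, the projection $g$ is central in $\M$, and $gx=gy$ for $y=E_\K(x)$. The hypothesis says that
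\begin{equation}\label{gcond}
(1-g)[\N,\K^\circ]=0.
\end{equation}
Let $z\in Z(\N)$ be the support of $E_\N(g)$. For $n\in\N$ we have $\|gn\|_2^2=\tr(n^*E_\N(g)n)$, so $gn=0$ if and only if $zn=0$.

For $n\in(1-z)\N$ and $k\in\K^\circ$, \eqref{gcond} gives $[n,k]=[gn,k]=0$. Thus $1-z\le z_\K$, and Lemma \ref{lie} proves the inequality on $1-z$.

For $\ell\in\Ll^\circ\subset\M^\circ$ we have $E_\N(g)\ell=E_\Ll(g\ell)=0$. Hence $z\Ll^\circ=0$ and $z\Psi_p(x)=zE_\N(x^p)^{1/p}$. It therefore suffices to prove
\begin{equation}\label{goal}
\tr(ny^p)\le\tr(nx^p)\qquad\text{for all }n\in(z\N)_+ .
\end{equation}
We claim that $(1-g)n\in Z(\K)$. It commutes with $\K^\circ$ by \eqref{gcond}. For $n'\in\N$, put $d=(1-g)[n,n']\in\K$. By \eqref{leibniz} and \eqref{gcond}, $d\K^\circ=0$. So $d$ is orthogonal to $\K^\circ$, that is, $d\in\N$. Now $gd=0$ gives $d=zd=0$, which proves the claim.

It follows that $\phi=\tr((1-g)n\,\cdot)$ is a finite normal trace on $\K$. Since $y\le E_\K(x^p)^{1/p}$ and the $p$-norm of a trace is monotone on positive elements,
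\[
\tr((1-g)ny^p)=\phi(y^p)\le\phi(E_\K(x^p))=\tr((1-g)nx^p).
\]
Adding the identity $\tr(gny^p)=\tr(gnx^p)$ gives \eqref{goal}.
\end{proof}

\subsection{Necessary conditions}

The next lemma says that if the kernel of an element of $\K$ moves to first order in a direction outside $\N$, then $\Phi_p$ detects this at order $\e^{2/p}$.

\begin{lem}\label{key}
Let $1<p<\infty$, let $r\in\N$ be a projection, and put $s=1-r$. Let $y_\e\in\K_+$ satisfy $y_\e=y_0+\e y_1+o(\e)$ in norm as $\e\to0^+$. Suppose that the support of $y_0$ is $s$ and that $sy_1r=y_0\xi$ for some $\xi\in s\K r$. If
\[
\tr\big(rE_\N(y_\e^p)^{1/p}\big)=o(\e^{2/p}),
\]
then $\xi\in\N$.
\end{lem}
\begin{proof}
Put $A_\e=E_\N(y_\e^p)^{1/p}$. Let $f_\e\in\N$ be its spectral projection for the interval $[0,\e^{2/p}]$, and let $v_\e=f_\e r\in\N$. Then
\begin{align*}
\|r-v_\e\|_2^2&=\tr(r(1-f_\e))\le\e^{-2/p}\tr(rA_\e)=o(1),\\
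\|y_\e^{p/2}v_\e\|_2^2&=\tr(rf_\e A_\e^p)\le\e^{2-2/p}\tr(rA_\e)=o(\e^2).
\end{align*}
Fix an integer $j\ge\max(2,p/2)$. The second estimate gives $\|y_\e^jv_\e\|_2=o(\e)$. In norm we have
\[
y_\e^j=y_0^j+\e D+o(\e),\qquad D=\sum_{i=0}^{j-1}y_0^iy_1y_0^{j-1-i}.
\]
Since $y_0r=0$, we have $Dr=y_0^{j-1}y_1r=y_0^j\xi$. By the first estimate, $Dv_\e\to Dr$ in $\|\cdot\|_2$. Hence the elements $n_\e=\e^{-1}sv_\e\in s\N r$ satisfy
\[
\|y_0^j(n_\e+\xi)\|_2\longrightarrow0 .
\]
Let $\pi_\delta$ be the spectral projection of $y_0$ for $[\delta,\infty)$. For fixed $\delta>0$ we get $\|\pi_\delta(n_\e+\xi)\|_2\to0$, while $\tr(s-\pi_\delta)\to0$ as $\delta\to0$. Therefore $n_\e\to-\xi$ in measure. The completion of $\N$ in the measure topology is the algebra of closed densely defined operators affiliated with $\N$ \cite{Nel}. Thus $\xi$ is bounded and affiliated with $\N$, so $\xi\in\N$.
\end{proof}

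\begin{prop}\label{nec}
Let $1<p<\infty$, and consider the following hypotheses:
\begin{itemize}
\item[\rm(O)] there is a constant $C$ such that $\Phi_p(x)\le C\Psi_p(x)$ for all $x\in\M_+$;
\item[\rm(T)] $p>2$ and $\tr\Phi_p(x)\le\tr\Psi_p(x)$ for all $x\in\M_+$.
\end{itemize}
Hypothesis {\rm(O)} implies \eqref{low}, and it implies \eqref{high} if $p>2$. Hypothesis {\rm(T)} implies $[\N,\K^\circ]\cdot\Ll^\circ=0$.
\end{prop}
\begin{proof}
Let $r\in\N$ be a projection and $s=1-r$. Since $\Phi_p(x)\ge E_\N(x)$, the two hypotheses give
\begin{equation}\label{bounds}
\text{(O)}:\ \ \tr(r\Phi_p(x))\le C\tr(r\Psi_p(x)),\qquad\quad
\text{(T)}:\ \ \tr(r\Phi_p(x))\le\tr\Psi_p(x)-\tr(sx).
\end{equation}

\textit{Step 1: under either hypothesis, $s\K^\circ r\Ll^\circ s=0$.}
Let $h\in r\Ll^\circ s$, and let $m\in s\M^\circ s$ be self-adjoint with $\|m\|\le1$. Put $H=h-h^*$ and $u=\exp(\e H)\in\Ll$. For $0<t\le1$ consider
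\[
x=u(s+tm)u^*\in\M_+ .
\]
We have $[H,s+tm]=h+h^*+t(hm+mh^*)$ and $E_\K(h)=E_\K(m)=0$. Thus, uniformly in $t$,
\begin{equation}\label{expand}
E_\K(x)=s+\e tE_\K(hm+mh^*)+\e^2D_t+O(\e^3),\qquad D_t=\tfrac12E_\K\big([H,[H,s+tm]]\big).
\end{equation}
Note that $D_t$ commutes with $r$. On the other hand, $E_\Ll(x^p)^{1/p}=ua_tu^*$, where
\[
a_t=E_\Ll((s+tm)^p)^{1/p}=s+tE_\Ll(m)+O(t^2)\in s\Ll s .
\]
Since $\|rus\|=O(\e)$, we obtain
\[
\tr(r\Psi_p(x))=O(\e^2),\qquad\tr(rx)=O(\e^2),\qquad\tr\Psi_p(x)=\tr(x)+O(t^2).
\]

Under (O), take $t=1$. Then \eqref{bounds} gives $\tr(r\Phi_p(x))=O(\e^2)=o(\e^{2/p})$. By \eqref{expand}, Lemma \ref{key} applies with $y_0=s$ and $\xi=E_\K(mh^*)$.

Under (T), take $t=\e$. Then \eqref{bounds} gives $\tr(r\Phi_p(x))=O(\e^2)$, which is $o((\e^2)^{2/p})$ because $p>2$. By \eqref{expand},
\[
E_\K(x)=s+\e^2\big(E_\K(hm+mh^*)+D_0\big)+O(\e^3).
\]
So Lemma \ref{key} applies with the parameter $\e^2$ and the same $y_0$ and $\xi$.

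In both cases $E_\K(mh^*)\in\N$. By linearity this holds for all $m\in s\M^\circ s$. For $k\in s\K^\circ r$ we may take $m=kh$, since $E_\K(kh)=kE_\K(h)=0$. Then $kE_\N(hh^*)\in\N\cap\K^\circ=0$. Hence $\|kh\|_2^2=\tr(kE_\N(hh^*)k^*)=0$, which completes Step 1. By Lemma \ref{equiv}, condition \eqref{low} follows.

\smallskip
From now on $p>2$. Put $\Pp=\M$ under (O) and $\Pp=\Ll$ under (T), and let $\Pp^\circ$ be $\M^\circ$ or $\Ll^\circ$ accordingly.

\textit{Step 2: $r\K^\circ s\Pp^\circ s=0$.}
Let $k\in s\K^\circ r$, and let $q\in s\Pp s$ be a projection. We show that $(q-E_\K(q))k=0$. The support $\sigma$ of $E_\K(q)$ lies in $\K\cap\Pp$ and satisfies $q\le\sigma\le s$. Replacing $q$ by $q+s-\sigma$ does not change $q-E_\K(q)$, so we may assume that $y_0=E_\K(q)$ has support $s$. Put
\[
v=(s-q)y_0^2k,\qquad m=(r+v)(r+v)^*,\qquad x=q+\e m .
\]
Then $qm=0$ and $smr=v$. Therefore $E_\K(x)=y_0+\e E_\K(m)$, and
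\[
sE_\K(m)r=(s-y_0)y_0^2k=y_0\xi,\qquad\text{where }\xi=(y_0-y_0^2)k .
\]
Also $x^p=q+\e^pm^p$. Under (O), H\"older's inequality gives
\[
\tr(r\Psi_p(x))=\tr\big(rE_\Ll(x^p)^{1/p}\big)\le\tr(rx^p)^{1/p}=O(\e).
\]
Under (T) we have $q\in\Ll$, so $E_\Ll(x^p)^{1/p}=q+\e E_\Ll(m^p)^{1/p}$ and $\tr\Psi_p(x)-\tr(sx)=O(\e)$. In both cases \eqref{bounds} yields $\tr(r\Phi_p(x))=O(\e)=o(\e^{2/p})$.

By Lemma \ref{key}, $\xi\in\N$. Since $E_\K((q-y_0)^2)=y_0-y_0^2$ and $k\in\K^\circ$, we get
\[
\|(q-y_0)k\|_2^2=\tr(k^*\xi)=0 .
\]
The elements $q-E_\K(q)$ span a norm-dense subspace of $s\Pp^\circ s$. Hence $s\Pp^\circ s\K^\circ r=0$, and Step 2 follows by taking adjoints.

\textit{Step 3: conclusion.}
Let $k\in r\K^\circ s$. By Step 2, $k\Pp^\circ s=0$. We claim that also $k\Pp^\circ r=0$. Under (T), this is Step 1 with $r$ and $s$ exchanged. Under (O), Step 2 with $r$ and $s$ exchanged gives $k^*\M^\circ r=0$. Since $k\M^\circ\subset\M^\circ$, it follows that $k^*k\M^\circ r=0$, and so $k\M^\circ r=0$.

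Thus $r\K^\circ(1-r)\Pp^\circ=0$ for every projection $r\in\N$. Finally, $[r,k]=rks-skr$ for all $k\in\K^\circ$, and projections span a norm-dense subspace of $\N$. Therefore $[\N,\K^\circ]\cdot\Pp^\circ=0$.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{B}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\K$ and $\Ll$ be arbitrary, and suppose that \eqref{mink} holds for all $x\in\M_+$. Take $x=1+\e\ell$ with $\ell=\ell^*\in\Ll$, and put $h=E_\K(\ell)$. Then $\tr\Psi_p(x)=\tr(x)$, whereas Taylor expansion gives
\[
\tr\Phi_p(x)=\tr(x)+\tfrac{p-1}{2}\,\e^2\,\|h-E_\Ll(h)\|_2^2+O(\e^3).
\]
So $h\in\Ll$. Thus $E_\K(\Ll)\subset\K\cap\Ll=\N$, which means that $E_\K E_\Ll=E_\N$.

Now let \eqref{square} be a commuting square. Proposition \ref{nec} shows that \eqref{low}, respectively \eqref{high}, is necessary even for the inequality with a constant. If $p\le2$ and \eqref{low} holds, then $z_\K\vee z_\Ll=1$ by Lemma \ref{equiv}, and \eqref{mink} follows from Lemma \ref{lie}. If \eqref{high} holds, then \eqref{mink} follows from Proposition \ref{suffhigh}.
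\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Parts 1 and 2 are Proposition \ref{local} with $z=1$. In part 3, sufficiency follows from Proposition \ref{suffhigh}. Conversely, the trace inequality implies $[\N,\K^\circ]\cdot\Ll^\circ=0$ by Proposition \ref{nec}. The normal map $\id-E_\K$ sends $\ell k$ to $(\ell-E_\N(\ell))k$ for $\ell\in\Ll$ and $k\in\K$. By nondegeneracy, $\M^\circ$ therefore lies in the weakly closed span of $\Ll^\circ\K$, and \eqref{high} follows.
\end{proof}

\begin{ex}\label{examples}
Let $D_2\subset M_2$ be the diagonal subalgebra of the $2\times2$ matrices.
\begin{enumerate}
\item If $\N\subset Z(\K)$, then every $p\ge1$ is valid. This covers the commuting squares of complex Hadamard matrices and free products over $\C$.
\item Let $\M=M_2\otimes D_2$, $\K=M_2\otimes1$ and $\Ll=D_2\otimes D_2$. Then \eqref{low} holds because $\Ll$ is abelian, and \eqref{high} fails. The valid exponents are exactly $1\le p\le2$.
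\item Let $\M=M_2\otimes M_2$, $\K=M_2\otimes D_2$ and $\Ll=D_2\otimes M_2$. Then $e_{12}\otimes1\in[\N,\K^\circ]$ and $1\otimes e_{12}\in[\N,\Ll^\circ]$ have nonzero product. Only $p=1$ is valid, although $\N$ is abelian.
\item If $\N\ne\C$ is a factor and $\K\ne\N\ne\Ll$, then $z_\K=z_\Ll=0$ by Lemma \ref{lie}. Only $p=1$ is valid. This applies to every commuting square of $\mathrm{II}_1$ factors with $\K\ne\N\ne\Ll$.
\end{enumerate}
\end{ex}

\begin{rmk}
Theorem \ref{A} needs no nondegeneracy assumption. For the trace inequality with $p>2$ in a degenerate square, we have proved only that \eqref{high} is sufficient and that $[\N,\K^\circ]\cdot\Ll^\circ=0$ is necessary.
\end{rmk}

\section{Applications}\label{sec3}

\subsection{Construction of commuting squares}

Suppose that \eqref{square} consists of multi-matrix algebras. Index the simple summands of $\N,\K,\Ll,\M$ by $i,j,k,l$, respectively. Write $v_i^\N,v_j^\K,v_k^\Ll,v_l^\M$ for the traces of minimal projections. Let $G,H,G',H'$ be the inclusion matrices of $\N\subset\K$, $\K\subset\M$, $\N\subset\Ll$, $\Ll\subset\M$.

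We need the commutative case of \eqref{mink}. If $U$ and $V$ are independent random variables on a finite probability space and $a\ge0$ is a random variable, then
\begin{equation}\label{classical}
\big\|\mathbb E[a\mid U]\big\|_p\le\mathbb E\big(\mathbb E[a^p\mid V]^{1/p}\big),\qquad1\le p<\infty .
\end{equation}

\begin{prop}\label{graphs}
For every $i$ there are numbers $\omega_{jkl}\ge0$ such that
\[
\sum_k\omega_{jkl}=G_{ij}H_{jl}v_l^\M,\qquad
\sum_j\omega_{jkl}=G'_{ik}H'_{kl}v_l^\M,\qquad
\sum_l\omega_{jkl}=\frac{G_{ij}v_j^\K\,G'_{ik}v_k^\Ll}{v_i^\N}.
\]
For given inclusion matrices and trace vectors, the existence of such numbers implies the inequality of \cite[Theorem B]{Lim} for all exponents and all test vectors.
\end{prop}
\begin{proof}
Let $e$ be a minimal projection in the $i$-th summand of $\N$. Let $z_j^\K,z_k^\Ll,z_l^\M$ be the minimal central projections, and put $\omega_{jkl}=\tr(ez_j^\K z_k^\Ll z_l^\M)$. This is the trace of the product of the two projections $ez_j^\K z_l^\M$ and $ez_k^\Ll z_l^\M$, so it is nonnegative. Computing the ranks of these projections gives the first two identities. The third follows from $E_\Ll(ez_j^\K)=E_\N(ez_j^\K)=(G_{ij}v_j^\K/v_i^\N)e$.

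Given any nonnegative solution, $\omega/v_i^\N$ is the law of a random triple $(U,V,Z)$ with values $(j,k,l)$. By the third identity, $U$ and $V$ are independent, with laws $G_{ij}v_j^\K/v_i^\N$ and $G'_{ik}v_k^\Ll/v_i^\N$. By the first two identities, the law of $Z$ given $U=j$ is $H_{jl}v_l^\M/v_j^\K$, and the law of $Z$ given $V=k$ is $H'_{kl}v_l^\M/v_k^\Ll$. Substituting these into \eqref{classical}, with $a$ a function of $Z$, gives exactly Lim's inequality.
\end{proof}

Up to normalization, the numbers $\omega_{jkl}$ in the proof are the squared Hilbert--Schmidt norms of the blocks of the connection of the square. The three identities are thus the diagonal part of the biunitary condition, as in \cite[Theorem 1.7]{Sch}.

\subsection{Unitary categorification of fusion rings}

We equip a unitary tensor category with its canonical spherical structure, and write $\Tr$ for the categorical trace. The criterion of \cite[Corollary C]{Lim} requires that
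\begin{equation}\label{limcrit}
\Bigg(\sum_l\Big(\sum_n\frac{N_{lk}^na_nd_n}{d_l}\Big)^p\frac{N_{ij}^ld_l}{d_j}\Bigg)^{1/p}
\le\sum_m\Big(\sum_n\frac{N_{im}^na_n^pd_n}{d_m}\Big)^{1/p}\frac{N_{jk}^md_m}{d_j}
\end{equation}
for all $i,j,k\in I$, $a_n\ge0$ and $1\le p<\infty$.

\begin{proof}[Proof of the first two assertions of Theorem \ref{C}]
Give each morphism space the inner product $\Tr(g^*f)$. Let $f_1,f_2,f_3,f_4$ run through orthonormal bases of
\[
\Hom(l,i\otimes j),\quad\Hom(n,l\otimes k),\quad\Hom(m,j\otimes k),\quad\Hom(n,i\otimes m).
\]
Put $F=(f_1\otimes\id_k)f_2$ and $F'=(\id_i\otimes f_3)f_4$, and define
\[
W(i,j,k;l,m,n)=\sum_{f_1,f_2,f_3,f_4}|\Tr(F'^*F)|^2 .
\]
We have $\|F\|^2=1/d_l$. As $m,f_3,f_4$ vary, the morphisms $\sqrt{d_m}F'$ form an orthonormal basis of $\Hom(n,i\otimes j\otimes k)$. Parseval's identity now gives the first equation in \eqref{first}.

The number $\Tr(F'^*F)$ is the value of a tetrahedral graph on the sphere with vertices $f_1,f_2,f_3^*,f_4^*$. Its pairs of opposite edges are $(l,m)$, $(j,n)$ and $(i,k)$. This value is invariant under isotopies of the sphere, and bending the legs of a vertex preserves the inner product. So any edge can play the role of $m$, and the opposite edge then plays the role of $l$. This gives the other five equations; compare \cite[Chapter VI]{Tur} and \cite{BW}.

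Next fix $i,j,k$ and put $\omega(l,m,n)=d_ld_md_nW$. Then \eqref{first} becomes
\begin{equation}\label{triple}
\sum_m\omega=N_{ij}^lN_{lk}^nd_n,\qquad\sum_l\omega=N_{jk}^mN_{im}^nd_n,\qquad\sum_n\omega=N_{ij}^lN_{jk}^m\frac{d_ld_m}{d_j}.
\end{equation}
For any nonnegative solution, $\omega/(d_id_jd_k)$ is a finitely supported probability distribution under which $l$ and $m$ are independent. Apply \eqref{classical} with $U=l$, $V=m$ and $a=a_n$, and multiply both sides by $d_i^{1/p}d_k$. The result is \eqref{limcrit}.
\end{proof}

The equations \eqref{second} link different triples $(i,j,k)$. They have consequences that can be checked by hand. For a finite set $S\subset I$, define its weighted boundary in the fusion graph of $i$ by
\[
\partial_i(S)=\sum_{m\in S,\ n\notin S}N_{im}^n\frac{d_md_n}{d_i}.
\]

\begin{cor}\label{cut}
Suppose that \eqref{first}--\eqref{second} has a nonnegative solution, and let $N_{ij}^l\ne0$. Then $\partial_l(S)\le\partial_i(S)+\partial_j(S)$. If $I$ is finite, then also
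\begin{equation}\label{maxcut}
\partial_i(S)+\partial_j(S)+\partial_l(S)\le\sum_{n\in I}d_n^2 .
\end{equation}
\end{cor}
\begin{proof}
Consider the measure $\mu(k,m,n)=d_kd_md_nW/N_{ij}^l$ on $I^3$. Its two-dimensional marginals are
\[
N_{jk}^m\frac{d_kd_m}{d_j},\qquad N_{im}^n\frac{d_md_n}{d_i},\qquad N_{lk}^n\frac{d_kd_n}{d_l},
\]
and each one-dimensional marginal is $(d_n^2)_{n\in I}$. Thus
\[
\partial_j(S)=\mu(k\in S,m\notin S),\qquad\partial_i(S)=\mu(m\in S,n\notin S),\qquad\partial_l(S)=\mu(k\in S,n\notin S).
\]
The third event is contained in the union of the first two, which gives the first inequality. Since $k$ and $n$ have the same marginal, we also have $\partial_l(S)=\mu(n\in S,k\notin S)$. This event and the first two are pairwise disjoint, which gives \eqref{maxcut}.
\end{proof}

The following example completes the proof of Theorem \ref{C}.

\begin{ex}
For an integer $t\ge1$, let $\mathcal R_t$ be the commutative ring with self-dual basis $1,X,Y$ and
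\[
X^2=1+(t+3)X+(3t+1)Y,\qquad XY=(3t+1)X+tY,\qquad Y^2=1+tX+3tY .
\]
Associativity amounts to the identity $(3t+1)^2+t^2=1+3t(3t+1)+t(t+3)$, so $\mathcal R_t$ is a fusion ring. As $t\to\infty$, the fusion matrices of $X$ and $Y$, divided by $t$, converge to
\[
0\oplus\begin{pmatrix}1&3\\3&1\end{pmatrix}\qquad\text{and}\qquad0\oplus\begin{pmatrix}3&1\\1&3\end{pmatrix}.
\]
Their joint eigenvalues are $(4,4)$, $(-2,2)$ and $(0,0)$. In particular, the Frobenius--Perron dimensions satisfy $d_X\sim d_Y\sim4t$. We prove three statements for all sufficiently large $t$.

\smallskip
\textit{1. The ring $\mathcal R_t$ violates \eqref{maxcut}.}
Take $i=j=l=X$ and $S=\{Y\}$. The left side is $3(3t+1)d_Y\sim36t^2$, and the right side is $1+d_X^2+d_Y^2\sim32t^2$.

\smallskip
\textit{2. The ring $\mathcal R_t$ satisfies all the inequalities \eqref{limcrit}.}
It suffices to find a nonnegative solution of \eqref{triple} for each $(i,j,k)$. If $i=1$, $j=1$ or $k=1$, take respectively
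\[
\omega=\delta_{lj}\delta_{mn}N_{jk}^md_m,\qquad\omega=\delta_{li}\delta_{mk}N_{ik}^nd_n,\qquad\omega=\delta_{mj}\delta_{ln}N_{ij}^ld_l .
\]
Now let $i,j,k\in\{X,Y\}$, and set
\[
\omega(1,m,n)=\delta_{ij}\delta_{nk}N_{jk}^m\frac{d_m}{d_j},\qquad
\omega(l,1,n)=\delta_{jk}\delta_{ni}N_{ij}^l\frac{d_l}{d_j},\qquad
\omega(l,m,1)=\delta_{lk}\delta_{mi}N_{ij}^k .
\]
These prescriptions agree where they overlap, and they are $O(t)$. They satisfy every equation of \eqref{triple} in which one of the two free indices is $1$.

It remains to find a nonnegative array on $\{X,Y\}^3$ with three prescribed two-dimensional marginals. These marginals are compatible, meaning that they induce the same one-dimensional marginals. Indeed, the right sides of \eqref{triple} are compatible by associativity and because $d$ is a character, and subtracting the entries above preserves compatibility.

Give $X$ the sign $+1$ and $Y$ the sign $-1$. Let $\sigma_1,\sigma_2,\sigma_3,\sigma_4$ be the products of the signs in $(i,j,l)$, $(l,k,n)$, $(j,k,m)$, $(i,m,n)$, so that $\sigma_1\sigma_2\sigma_3\sigma_4=1$. After division by $4t^3$, the three marginals converge to
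\[
(2-\sigma_1)(2-\sigma_2),\qquad(2-\sigma_3)(2-\sigma_4),\qquad(2-\sigma_1)(2-\sigma_3).
\]
The limiting problem is solved by
\[
\omega_\infty=2-(\sigma_1+\sigma_2+\sigma_3+\sigma_4)+\tfrac12\sigma_1(\sigma_2+\sigma_3+3\sigma_4),
\]
whose values lie in $\{\frac12,\frac52,\frac{17}2\}$. By inclusion--exclusion, the linear map from $2\times2\times2$ arrays to compatible triples of marginals is surjective, and hence open. So a positive solution exists for all large $t$.

\smallskip
\textit{3. The ring $\mathcal R_t$ passes the primary $3$-criterion.}
This criterion asks that $\sum_id_i^{-1}M_i^{\otimes3}\ge0$, where the $M_i$ are the fusion matrices \cite{HLPW}. For $\mathcal R_t$ it says that
\[
\nu(\alpha,\beta,\gamma)=1+\frac{\alpha(X)\beta(X)\gamma(X)}{d_X}+\frac{\alpha(Y)\beta(Y)\gamma(Y)}{d_Y}\ge0
\]
for all characters $\alpha,\beta,\gamma$. The characters are real, and distinct characters satisfy $1+\alpha(X)\beta(X)+\alpha(Y)\beta(Y)=0$. This settles all triples that contain $d$.

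The other two characters $\chi,\psi$ satisfy $(\chi(X),\chi(Y))/t\to(-2,2)$ and $(\psi(X),\psi(Y))/t\to(0,0)$. Orthogonality of $\psi$ to $d$ and $\chi$ gives $t\psi(X)\to\frac18$ and $t\psi(Y)\to-\frac38$. Hence $\nu(\chi,\chi,\psi)\to\frac34$, while $\nu(\chi,\psi,\psi)$ and $\nu(\psi,\psi,\psi)$ tend to $1$. Finally, $d_X^2-d_Y^2=3d_X+d_Y$ gives $d_X\ge d_Y+1$. For large $t$, therefore,
\[
d_Y\chi(Y)=d_X|\chi(X)|-1\ge d_Y|\chi(X)|,
\]
and so $\nu(\chi,\chi,\chi)\ge1$.
\end{ex}

\begin{rmk}
That $\mathcal R_t$ has no unitary categorification already follows from Ostrik's classification in rank $3$ \cite{Ost}. The purpose of the example is to show that Theorem \ref{C} is not implied by the criterion of \cite{Lim} and the primary $3$-criterion taken together. We have not run the linear program on the dataset used in \cite{Lim}. By Theorem \ref{C}, it excludes every ring that violates \eqref{limcrit}.
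\end{rmk}

\end{document}
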